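# Removing a point from the plane with four affine maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers and Haskell proved that a ℤ-valued field, in a language defining its valuation ring $R$, a uniformizer, and the elements of angular component 1, has trivial Grothendieck ring. They also constructed a definable bijection from $R^2\setminus\{(0,0)\}$ onto $R^2$. We prove both statements by writing down one bijection, which moves four pieces by affine maps and fixes everything else. The proof needs no auxiliary isomorphisms, and it shows that the theorem does not require multiplication of variables. A second explicit bijection, from $R\setminus\{0\}$ onto $R$, treats all nonarchimedean local fields at once.

## 1. Known results and what is new

The *Grothendieck ring* $K_0(K)$ of a first-order structure $K$ is generated by the classes $[X]$ of definable sets $X\subseteq K^n$. The relations are $[X\sqcup Y]=[X]+[Y]$, and $[X]=[Y]$ whenever there is a definable bijection $X\to Y$. The product is $[X][Y]=[X\times Y]$, and the class of a point is $1$; see [KS]. Throughout, $\sqcup$ denotes a union of disjoint sets.

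Let $(K,v)$ be a valued field with valuation ring $R$ and residue field $k$. It is *ℤ-valued* if its ordered value group is elementarily equivalent to ℤ. An *angular component* is a homomorphism $\operatorname{ac}\colon K^\times\to k^\times$ that agrees with the residue map on the units of $R$. We put $\operatorname{ac}(0)=0$ and $v(0)=\infty$.

**Theorem (Cluckers–Haskell [CH, Theorem 1]).** *Let $K$ be a ℤ-valued field with an angular component, and let $\pi\in R$ satisfy $v(\pi)=1$ and $\operatorname{ac}(\pi)=1$. Suppose that $\pi$, $R$ and*
$$R^{(1)}=\{x\in R:\operatorname{ac}(x)=1\}$$
*are definable in a given expansion of the language of rings. Then $K_0(K)=0$, and there is a definable bijection $R^2\setminus\{(0,0)\}\to R^2$.*

The proof in [CH] begins with two auxiliary isomorphisms. The first shows that $R^{(1)}$ absorbs a disjoint copy of $R$. The second shows that $(R\setminus\{0\})^2$ is isomorphic to two copies of itself, using the quadratic maps $(x,xy)$ and $(\pi xy,y)$. A calculation in the Grothendieck ring then gives $1=0$.

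To obtain the bijection, that proof embeds three disjoint copies of $R^2$ in $R^2$ and glues three isomorphisms between their subsets. Written out, the result has six rules besides the identity, two of which are nonlinear.

Cluckers [C, Proposition 2] extended the theorem to all value groups with a least positive element. He uses the same argument and refers to [CH] for the gluing. I know of no other proof.

For local fields, [CH, Theorems 2 and 3] also give a definable bijection $R\setminus\{0\}\to R$. The case $R=\mathbb Z_p$ was found independently by Marker, as reported in [CH]. There are three arguments:

- for $\mathbb F_q((t))$, the planar theorem and Frobenius;
- for $p$-adic fields with $p$ odd, squaring;
- for $2$-adic fields, a combination of squaring and cubing.

**What is new.**

1. Section 2 proves the theorem, in the generality of [C], with four affine rules. The quadratic isomorphism, the three embeddings and the separate ring calculation all disappear.
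2. The conclusion is stronger. The bijection is piecewise affine and is definable in a language without field multiplication (Section 3).
3. Section 4 replaces the three arguments for local fields by one formula.

**What is borrowed.** Identity (1) below is the "Hilbert hotel" underlying [CH, Proposition 1(i)]. Splitting a square by comparing $v(x)$ with $v(y)$ also occurs in [CH], as does playing two hotels against each other. The new idea is to apply (1) to the *slopes* of lines through a point. No result of [CH] or [C] is assumed below.

## 2. The main theorem

Let $(K,v)$ be any valued field whose valuation ring $R$ has maximal ideal $\mathfrak m=\pi R\ne0$. Put $U=1+\mathfrak m$. All we need is a set $A\subseteq R$ with
$$A=U\sqcup\pi A. \tag{1}$$

In the setting of Cluckers and Haskell, $A=R^{(1)}$ satisfies (1). Indeed, a unit has angular component 1 exactly when it lies in $U$. An element $x\in\mathfrak m$ has angular component 1 exactly when $x/\pi\in R$ does. So the following statement contains their theorem.

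**Theorem 1.** *Suppose that $A\subseteq R$ satisfies (1), and that $\pi$, $R$ and $A$ are definable in an expansion of the field $K$. Then there is a definable bijection*
$$R^2\setminus\{(0,0)\}\longrightarrow R^2$$
*that is affine on each of four definable pieces and is the identity elsewhere. It extends by the identity to a definable bijection $K^2\setminus\{(0,0)\}\to K^2$. Moreover, $K_0(K)=0$.*

**Proof.** For $E\subseteq R$, let
$$C(E)=\{(x,tx): 0\neq x\in\mathfrak m,\ t\in E\}$$
be the cone with slopes in $E$. The sets $A\times U$ and $C(A)$ are disjoint, since their second coordinates lie in $U$ and $\mathfrak m$ respectively. Let $W\subseteq R^2$ be their union, and let $e=(1,1)$. By (1),
$$A\times U=(\pi A\times U)\sqcup(U\times U),\qquad C(A)=C(U)\sqcup C(\pi U)\sqcup C(\pi^2A). \tag{2}$$

Define $f$ by the following table.

| Piece | Rule | Image |
|---|---|---|
| $\pi A\times U$ | $(x,y)\mapsto(x/\pi,\ y)$ | $A\times U$ |
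| $\{e+(x,y): x,y\in\mathfrak m,\ v(x)<v(y)\}$ | $e+(x,y)\mapsto(x,\ x+y)$ | $C(U)$ |
| $\{e+(x,y): x,y\in\mathfrak m,\ v(x)\ge v(y),\ y\ne0\}$ | $e+(x,y)\mapsto(y,\ \pi y+\pi^2x)$ | $C(\pi U)$ |
| $C(A)$ | $(x,y)\mapsto(x,\ \pi^2y)$ | $C(\pi^2A)$ |

Each piece is definable, and each rule is an invertible affine map. The images in rows 1 and 4 are immediate. In row 2, fix $0\ne x\in\mathfrak m$. Then $y/x$ runs over $\mathfrak m$, so the slope $1+y/x$ of the image runs over $U$. In row 3, fix $0\ne y\in\mathfrak m$. Then $x/y$ runs over $R$, so the slope $\pi(1+\pi x/y)$ runs over $\pi U$.

The pieces in rows 2 and 3 partition $(U\times U)\setminus\{e\}$. Hence, by (2), **the left column partitions $W\setminus\{e\}$ and the right column partitions $W$.**

Extended by the identity outside $W$, the map $f$ is therefore a definable bijection $R^2\setminus\{e\}\to R^2$, and likewise $K^2\setminus\{e\}\to K^2$. The required map is $z\mapsto f(z+e)-e$.

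Finally, this bijection gives $[R^2]-1=[R^2]$, so $1=0$ in $K_0(K)$. ∎

In words, row 1 shifts a hotel of squares down by one room, which evicts the square $U\times U$. That square consists of a point and two cones. Row 4 shifts a hotel of cones up by two rooms, and the two cones move in. The point is left over.

## 3. Multiplication is not needed

**Corollary 2.** *Let $K$, $\pi$ and $A$ be as in Section 2. Give $K$ only addition, the constants $0$ and $1$, the map $x\mapsto\pi x$, and the two binary relations "$v(x)\le v(y)$" and "$y\in xA$". The bijection of Theorem 1 is definable without parameters in this structure, so its Grothendieck ring is trivial.*

**Proof.** Putting $x=1$ in the two relations defines $R$ and $A$, and hence $\mathfrak m$, $U$ and $\pi A$. The cone $C(A)$ is defined by $0\ne x\in\mathfrak m$ and $y\in xA$. Thus all four pieces are definable. The graphs of the four rules, and of translation by $e$, use only addition, $1$ and multiplication by $\pi$. ∎

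For example, in $\mathbb Q_2$ we may take $\pi=2$ and $A=\mathbb Z_2\setminus\{0\}$. So already the structure $(\mathbb Q_2;\,+,\,0,\,1,\,v(x)\le v(y))$ has trivial Grothendieck ring.

Additive reducts of this kind are studied by Leenknegt [L]. The earlier proofs do not give Corollary 2, because their quadratic maps define multiplication on $R$.

## 4. Local fields

The same scheme works in one variable when the field is henselian with finite residue field. As in [CH], a power map provides the second hotel, and the formulas below for $R$ and $A$ are variants of those used there. The new point is a choice of exponent and hotel that works in every characteristic.

**Theorem 3.** *Let $K$ be a henselian valued field with value group ℤ, residue field $\mathbb F_q$ and uniformizer $\pi$. In the language of rings with a constant for $\pi$, there is a definable bijection $R\setminus\{0\}\to R$, and $K_0(K)=0$.*

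This covers $\mathbb F_q((t))$ and all finite extensions of $\mathbb Q_p$, so it contains Theorems 2 and 3 of [CH].

**Proof.** Put $n=q(q-1)$. Then $a^{n+1}=a$ for all $a\in\mathbb F_q$, and $n+1=1$ in $\mathbb F_q$. So for each unit $u$, the reduction of $X^{n+1}-u$ has exactly one root in $\mathbb F_q$, and that root is simple. By Hensel's lemma, $x\mapsto x^{n+1}$ permutes the units of $R$. It therefore maps
$$D=\{x\in R\setminus\{0\}: v(x)\in n\mathbb Z\}$$
bijectively onto
$$D'=\{x\in R\setminus\{0\}: v(x)\in n(n+1)\mathbb Z\}.$$
Let $A=\bigcup_{j\ge0}\pi^jU$, which satisfies (1).

*Definability.* An element $x$ lies in $R$ exactly when $1+\pi x^{n+1}$ is an $(n+1)$-st power. Indeed, this element is a unit if $x\in R$. Otherwise its valuation is $1+(n+1)v(x)$, which is not divisible by $n+1$.

Thus $R$ is definable, and so is $D=\{uy^n: u\in R^\times,\ 0\ne y\in R\}$. By Hensel's lemma, the $(q-1)$-st powers of units are exactly the elements of $U$. Hence
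$$A=\{\pi^iy^{q-1}:0\le i\le q-2,\ 0\ne y\in R\}$$
is definable too.

*The bijection.* Put $W=\pi A\sqcup(1+\pi D)$. Sorting elements by valuation gives
$$\pi A=\pi^2A\sqcup(\pi+\pi^2R),\qquad R\setminus\{0\}=\bigsqcup_{i=0}^{n-1}\pi^iD,\qquad D=\bigsqcup_{i=0}^{n}\pi^{ni}D'. \tag{3}$$

Each row of the following table is a definable bijection from the piece onto the image.

| Piece | Rule | Image |
|---|---|---|
| $\pi^2A$ | $z\mapsto z/\pi$ | $\pi A$ |
| $\pi+\pi^{i+2}D$, for $0\le i<n$ | $\pi+\pi^{i+2}x\mapsto1+\pi^{ni+1}x^{n+1}$ | $1+\pi^{ni+1}D'$ |
| $1+\pi D$ | $1+\pi x\mapsto1+\pi^{n^2+1}x^{n+1}$ | $1+\pi^{n^2+1}D'$ |

By (3), the left column partitions $W\setminus\{\pi\}$ and the right column partitions $W$. Extending by the identity gives a definable bijection $R\setminus\{\pi\}\to R$. Precomposing with $z\mapsto z+\pi$ gives one from $R\setminus\{0\}$ onto $R$. Hence $[R]-1=[R]$, and $K_0(K)=0$. ∎
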